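\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{question}{Question}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\T}{\mathcal T}

\title{On the location of chromatic zeros of bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sokal proved that chromatic zeros are dense in the complex plane. We prove a bounded degree version of his theorem with an asymptotically optimal radius: the chromatic zeros of graphs of maximum degree at most $\Delta$ are dense in the disk $|q|\le(1-o(1))\Delta$. For every $\Delta\ge3$ we also show that a negative number $q$ is a limit of such zeros if and only if $q\ge 2-\Delta$.

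The same method shows that approximating the chromatic polynomial of these graphs is \#P-hard at every non-real algebraic $q$ with $1<|q-1|\le(1-o(1))\Delta$.
\end{abstract}

\section{Introduction}
The chromatic polynomial of a graph $G=(V,E)$ is
\[
Z(G;q):=\sum_{F\subseteq E}(-1)^{|F|}q^{k(F)},
\]
with $k(F)$ the number of components of $(V,F)$. Graphs are loopless and may have parallel edges. Let $\G_\Delta$ be the class of graphs of maximum degree at most $\Delta$, and let $\ZZ_\Delta\subseteq\C$ be the closure of the set of their chromatic zeros. We write $B_r(c)$ for the closed disk of radius $r$ about $c$, and $B_r:=B_r(0)$.

Two theorems of Sokal frame the subject. Chromatic zeros are dense in $\C$ \cite{Sdense}, and $\ZZ_\Delta\subseteq B_{C\Delta}$ for an absolute constant $C$ \cite{Sbound}. Bencs and Regts \cite{BR} showed that one may take $C=4.25$. Sokal conjectured in addition that $\ZZ_\Delta$ lies in the half plane $\Re(q)\le\Delta$; see \cite{Ssurvey}.

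Much less is known about what $\ZZ_\Delta$ contains. The graphs in Sokal's density proof have vertices of unbounded degree. Royle and Sokal \cite{RS} showed that the zeros of leaf joined trees accumulate on the circle $|q-1|=\Delta-1$, and Bencs, Huijben and Regts \cite{BHR} used such trees to obtain zeros with $\Re(q)>\Delta$. These graphs have one vertex of unbounded degree, and their recursion depends on it. Tree-like gadgets in which all degrees are bounded only reach $|q|$ of order $\sqrt\Delta$; see Corollary~\ref{cor:sqrt}, and \cite{GGH} for the same threshold in the Ising model. Our main result reaches the correct scale without any exceptional vertex.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there exists $\Delta_0$ such that for all $\Delta\ge\Delta_0$ the chromatic zeros of graphs of maximum degree at most $\Delta$ are dense in the disk $|q|\le(1-\epsilon)\Delta$.
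\end{theorem}

This contains Sokal's density theorem. It also shows that the zero-free neighborhood of $(0,32/27)\setminus\{1\}$, found in \cite{BHR} for series-parallel graphs, has no counterpart in $\G_\Delta$ once $\Delta$ is large. On the negative axis we can determine $\ZZ_\Delta$ exactly, for every $\Delta\geq3$.

\begin{theorem}\label{thm:negative}
Let $\Delta\ge3$. Then $\ZZ_\Delta\cap(-\infty,0]=[2-\Delta,0]$.
\end{theorem}

The largest disk about the origin contained in $\ZZ_\Delta$ therefore has radius $(1-o(1))\Delta$, so Theorem~\ref{thm:main} is asymptotically optimal.

We next turn to computation. By \emph{approximating} $|Z(G;q)|$ we mean producing a rational number that is within a factor $e^{1/4}$ of it whenever it is nonzero. Bencs, Huijben and Regts \cite{BHR2} proved that this is \#P-hard on planar graphs for every non-real algebraic $q$ with $|q-1|>1$. Their graphs have unbounded degree, and they close with a discussion of graphs of almost bounded degree. We obtain the following.

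\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there exists $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. If $q$ is a non-real algebraic number with $|q-1|>1$ and $|q|\le(1-\epsilon)\Delta$, then approximating $|Z(G;q)|$ for $G\in\G_\Delta$ is \#P-hard.
\end{theorem}

We do not settle Sokal's half plane conjecture, nor whether the zeros of planar graphs are dense; see Section~\ref{sec:questions}.

\subsection{Approach}
As in \cite{BHR}, zeros come from Montel's theorem as soon as a single gadget has an interaction outside the unit disk. The difference is that we never construct this gadget. We assume that none exists at $q$ and deduce that, in every graph of $\G_\Delta$, most pairs of vertices of degree less than $\Delta$ are nearly uncorrelated. Adding a typical edge then multiplies $Z$ by about $1-1/q$, so that suitable graphs with $n$ vertices and $m$ edges satisfy $|Z|\approx|q|^n|1-1/q|^m$.

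Two global computations contradict this. Near the negative axis we use the growth rate of the Tutte polynomial of regular graphs of large girth, due to Bencs and Csikv\'ari \cite{BC}. Elsewhere we compute the expected chromatic polynomial of a sparse random graph. It is a coefficient of the $q$th power of the deformed exponential function (cf.\ \cite{SS}). For non-integer $q$ the first zero of this function is a branch point, and it dominates once the average degree exceeds $|q|$. Airy asymptotics of this kind are familiar from graph enumeration \cite{FSS}.

The disk $B_1(1)$ needs a separate construction, based on Sokal's theta graphs and his idea of shifting $q$ by joining a clique \cite{Sdense}. We keep the degrees bounded by exchanging the vertices of the clique at regular intervals.

\subsection*{Organization}
Section~\ref{sec:gadgets} sets up gadgets. Section~\ref{sec:absence} proves the zero-free half of Theorem~\ref{thm:negative}. Section~\ref{sec:tame} contains the main argument, apart from one asymptotic formula, which is proved in Section~\ref{sec:random}. Section~\ref{sec:unit} treats $B_1(1)$ and completes Theorem~\ref{thm:main}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:questions} lists open problems.

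\section{Transmissions of bounded degree gadgets}\label{sec:gadgets}
Throughout, $\Delta\ge3$. Let $q\notin\{0,1\}$ and put $\theta:=1/(1-q)$. For a graph with edge weights $t_e\in\C$ define
\[
W(G):=q^{-|V|}\sum_{F\subseteq E}q^{k(F)}\prod_{e\in F}qt_e\prod_{e\notin F}(1-t_e).
\]
For an integer $q\ge2$ this equals $\E\prod_{e}(1+t_e\chi_e)$, where the vertices receive independent uniform colors $\sigma_v$ and $\chi_{uv}:=q\mathbf 1[\sigma_u=\sigma_v]-1$. Weight $0$ amounts to deleting an edge and weight $1$ to contracting it. Unless stated otherwise an edge is \emph{ordinary}, meaning that it has weight $\theta$. If all edges are ordinary, then
\begin{equation}\label{eq:ZW}
Z(G;q)=q^{|V|}(1-1/q)^{|E|}\,W(G).
\end{equation}

For distinct vertices $u,v$ define $D_{uv}(G)$ by
\begin{equation}\label{eq:D}
W(G+e)=W(G)+(q-1)\,t\,D_{uv}(G),
\end{equation}
where $e=uv$ is a new edge of weight $t$. If $W(G)\ne0$, we call $\tau_{uv}(G):=D_{uv}(G)/W(G)$ the \emph{transmission} between $u$ and $v$. It is the reciprocal of the virtual interaction of \cite{BHR}. Adding an ordinary edge $uv$ multiplies $W$ by $1-\tau_{uv}$. For a two-terminal graph we omit the subscripts.

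\begin{lemma}\label{lem:basic}
A single edge of weight $t$ has $(W,D)=(1,t)$. The series composition of two-terminal graphs with pairs $(W_1,D_1)$ and $(W_2,D_2)$ has pair $(W_1W_2,D_1D_2)$. Their parallel composition has pair
\[
\big(W_1W_2+(q-1)D_1D_2,\ W_1D_2+D_1W_2+(q-2)D_1D_2\big).
\]
If $W(H)\neq0$, then replacing an edge of weight $\tau(H)$ by $H$, in any graph, multiplies $W$ by $W(H)$.
\end{lemma}
\begin{proof}
These are identities of rational functions, so let $q\ge2$ be an integer. Conditionally on the colors of its terminals $u,v$, a two-terminal graph contributes $W+D\chi_{uv}$. Now use $\chi^2=(q-2)\chi+q-1$ and the fact that averaging $\chi_{uw}\chi_{wv}$ over $\sigma_w$ gives $\chi_{uv}$.
\end{proof}

For a two-terminal graph $H$ with ordinary edges, let $Z^{\rm same}$ and $Z^{\rm dif}$ be the chromatic polynomials of $H$ with its terminals identified and joined by an edge, respectively. Put $R(H;q):=Z^{\rm same}/Z^{\rm dif}$. Then $Z=Z^{\rm same}+Z^{\rm dif}$ and
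\begin{equation}\label{eq:tauR}
\tau(H)=\frac{qZ^{\rm same}-Z}{(q-1)Z}=\frac{(q-1)R-1}{(q-1)(R+1)}.
\end{equation}

\begin{lemma}\label{lem:montel}
Consider a family of two-terminal graphs in $\G_\Delta$ whose terminals are nonadjacent and have degree at most $\Delta/2$. If their ratios $R$ do not form a normal family on an open set $U$, then $U$ meets $\ZZ_\Delta$.
\end{lemma}
\begin{proof}
By Montel's theorem some ratio takes one of the values $0,\infty,-1$ in $U$. There $Z^{\rm same}$, $Z^{\rm dif}$ or $Z$ vanishes, and each of these is the chromatic polynomial of a graph in $\G_\Delta$.
\end{proof}

A \emph{gadget} is a two-terminal graph in $\G_\Delta$ with ordinary edges, terminals of degree $1$, and $W\ne0$. Let $\T=\T_\Delta(q)$ be the set of transmissions of gadgets. By Lemma~\ref{lem:basic}, $\T$ contains $\theta$ and is closed under products. For $a,b\in\T$ it also contains $\theta^2(a\parallel b)$, where
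\[
a\parallel b:=\frac{a+b+(q-2)ab}{1+(q-1)ab},
\]
provided the denominator is nonzero.

Let $q$ be non-real with $|q-1|>1$. We call $q$ \emph{$\Delta$-tame} if $\T_\Delta(q)\subseteq B_1$, and \emph{$\Delta$-wild} otherwise. These words are used only for such $q$. Wildness persists when $\Delta$ increases.

\begin{lemma}\label{lem:wild}
If $q_0$ is $\Delta$-wild, then $q_0\in\ZZ_\Delta$.
\end{lemma}
\begin{proof}
Take a gadget whose transmission $t(q)$ satisfies $|t(q_0)|>1$. By \eqref{eq:tauR}, $t$ is a rational function that vanishes at $\infty$. Let $U$ be a small open disk about $q_0$. The function $\log|t|/\log|q-1|$ is positive on $U$. It is not constant there, since otherwise $|t|=|q-1|^c$ would hold on all of $\C$ for some $c>0$. Hence there are integers $a,b\ge1$ for which $|t^a\theta^b|$ takes values on both sides of $1$ in $U$. The powers of $t^a\theta^b$ are then not normal on $U$. They are transmissions of series compositions, so \eqref{eq:tauR} and Lemma~\ref{lem:montel} apply.
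\end{proof}

The covering argument in the next proof follows an idea of Bez\'akov\'a, Galanis, Goldberg and \v Stefankovi\v c \cite{BGGS}.

\begin{lemma}\label{lem:disk}
Let $q$ be non-real with $|q-1|>1$. There exist $r>0$ and $\kappa<1$ such that, for every $j$, each $a\in B_r$ is within $O(\kappa^j)$ of the transmission of a gadget with $O(j)$ edges. For fixed algebraic $q$ and $a$, this gadget and its value of $W$ can be computed in time polynomial in $j$.
\end{lemma}
\begin{proof}
Let $L$ be the set of $z\in\C$ for which there are $t_k\in\T$ with $t_k/\theta^k\to z$ as $k\to\infty$. It contains $\theta^i$ for all $i\ge0$. It is closed under addition, as one sees from $\theta^2(t_{k-2}\parallel t'_{k-2})$. Since $\theta$ is non-real, for each $i_0$ the powers $\theta^i$ with $i\ge i_0$ lie in no closed half plane through $0$. So every complex number is a nonnegative real combination of two of them. Rounding the two coefficients costs at most $2|\theta|^{i_0}$, and therefore $L$ is dense in $\C$.

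Choose $z_1,\dots,z_J\in L$, with sequences $t_{i,k}$, such that the disks of radius $|\theta|^2/2$ about the points $\theta^2z_i$ cover $B_1$. As $k\to\infty$, the map $\phi_i(u):=\theta^{2-k}(t_{i,k}\parallel\theta^ku)$ tends to $\theta^2(z_i+u)$ locally uniformly. Fix $k$ so large that each $\phi_i$ is $\kappa$-Lipschitz on $B_3$ with $\kappa<1$, and the sets $\phi_i(B_1)$ cover $B_1$. Put $r:=|\theta|^k$.

Given $u_0=a/\theta^k\in B_1$, choose successively indices $i_l$ and points $u_l\in B_1$ with $u_{l-1}=\phi_{i_l}(u_l)$. Set $u'_j:=1$ and $u'_{l-1}:=\phi_{i_l}(u'_l)$. By induction $|u'_l-u_l|\le2\kappa^{j-l}$ and $\theta^ku'_l\in\T$. Each step adds a bounded number of edges. In the algebraic case all computations take place in a fixed number field, with numbers of bit size $O(j)$.
\end{proof}

\section{Absence of zeros near $(-\infty,2-\Delta)$}\label{sec:absence}
We use Whitney's broken circuit theorem, as in \cite{JPR}, together with a coupling in the spirit of disagreement percolation \cite{BM}.

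\begin{proposition}\label{prop:free}
No real $q_0<2-\Delta$ belongs to $\ZZ_\Delta$.
\end{proposition}
\begin{proof}
It suffices to consider simple graphs. Order the edges. A broken circuit is a cycle with its largest edge removed. Whitney's theorem states that $Z(G;q)=q^{|V|}\Phi_G(-1/q)$, where $\Phi_G(z)$ is the sum of $z^{|F|}$ over the edge sets $F$ containing no broken circuit. These sets are forests and are closed under taking subsets.

Put $z_0:=-1/q_0$ and $p:=z_0/(1+z_0)<1/(\Delta-1)$. Let $\mu_G$ be the distribution on these forests proportional to $z_0^{|F|}$. It has two properties.
\begin{itemize}
\item Given the status of any other edges, an edge is present with probability at most $p$.
\item If all edges meeting a vertex set $C$ have been revealed and those leaving $C$ are absent, then the rest has law $\mu_{G-C}$. This holds because a broken circuit is a path, and the removed edge joins its ends.
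\end{itemize}

Fix a vertex $v$. We sample $F_1\sim\mu_G$ and $F_2\sim\mu_{G-v}$ together, starting from $C=\{v\}$. While some unexamined edge $e$ meets $C$, draw a uniform $U_e\in[0,1]$. Put $e$ in $F_i$ if $U_e$ is below its conditional probability given the edges examined so far. Add the ends of $e$ to $C$ if $U_e\le p$. When this stops, no edge of $F_1$ or $F_2$ leaves $C$.

The size of $C$ is dominated by the total progeny of a branching process with mean offspring $(\Delta-1)p<1$ after the first generation. So there are $\delta,M>0$, independent of $G$, with $\E\big[|C|e^{2\delta|C|}\big]\le M$.

Let $|\omega|\le\min(\delta,(1-e^{-\delta})/M)$ and put $\hat\Phi_G:=\Phi_G(z_0e^\omega)/\Phi_G(z_0)$. If $a_i<|C|$ is the number of edges of $F_i$ inside $C$, then
\[
\hat\Phi_G=\E\big[e^{\omega a_1}\hat\Phi_{G-C}\big],\qquad
\hat\Phi_{G-v}=\E\big[e^{\omega a_2}\hat\Phi_{G-C}\big].
\]
We show by induction on $|V|$ that $|\hat\Phi_G|\ge e^{-\delta}|\hat\Phi_{G-v}|>0$ for every $v$. The induction hypothesis gives $|\hat\Phi_{G-C}|\le e^{\delta|C|}|\hat\Phi_{G-v}|$. Hence
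\[
\big|\hat\Phi_G/\hat\Phi_{G-v}-1\big|\le\E\big[|\omega||C|e^{|\omega||C|}e^{\delta|C|}\big]\le1-e^{-\delta},
\]
which completes the induction. Thus a neighborhood of $z_0$ contains no zero of any $\Phi_G$.
\end{proof}

\section{Tameness and zeros}\label{sec:tame}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:wild}
For every $\epsilon\in(0,1)$ there exists $\Delta_0$ such that for all $\Delta\ge\Delta_0$, every non-real $q$ with $|q-1|>1$ and $|q|\le(1-\epsilon)\Delta$ is $\Delta$-wild.
\end{theorem}

\subsection{Tameness forces decay of correlations}
In this subsection $q$ is $\Delta$-tame and $|q-1|<\Delta-1$. Put
\[
K:=|q-1|^2,\qquad \gamma:=\frac{\log|q-1|}{\log(\Delta-1)}<1.
\]
Take $r$ from Lemma~\ref{lem:disk}, and decrease it so that $r|q-1|K<1$. An edge is \emph{weak} if its weight lies in $B_r$. A vertex is \emph{unsaturated} if its degree is less than $\Delta$.

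\begin{lemma}\label{lem:bounded}
Let $G\in\G_\Delta$ have only ordinary and weak edges, and let $u\ne v$ be unsaturated. Then $|D_{uv}(G)|\le K|W(G)|$.
\end{lemma}
\begin{proof}
Suppose first that all edges are ordinary. Attaching pendant edges at $u$ and $v$ gives a two-terminal graph $H$ with pair $(W(G),\theta^2D_{uv}(G))$. If $W(G)\ne0$, then $H$ is a gadget and the bound follows from tameness.

Suppose that $W(G)=0$ and $D_{uv}(G)\neq0$. Put $H$ in parallel with a path of length $j$ and attach two more pendant edges. The result is a gadget with transmission $\theta^2(1+(q-2)\theta^j)/((q-1)\theta^j)$. For large $j$ this contradicts tameness.

By Lemma~\ref{lem:basic} the inequality extends to weights in $\T$, since substituting a gadget for an edge keeps the graph in $\G_\Delta$ and does not change the degrees of the old vertices. By continuity and Lemma~\ref{lem:disk} it extends to weights in $B_r$.
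\end{proof}

\begin{lemma}\label{lem:decay}
There is a constant $C=C(q,\Delta)$ with the following property. Let $G\in\G_\Delta$ have ordinary edges and $W(G)\ne0$, and let $v,u_1,\dots,u_m$ be distinct unsaturated vertices. Then
\[
\sum_{i=1}^m|\tau_{u_iv}(G)|\le Cm^\gamma.
\]
\end{lemma}
\begin{proof}
Let $k:=\lceil\log_{\Delta-1}m\rceil$. Add to $G$ a disjoint complete $(\Delta-1)$-ary tree of depth $k$ with root $o$. This does not change $W$. Join $m$ distinct leaves to $u_1,\dots,u_m$ by weak edges of weights $t_1,\dots,t_m$. By \eqref{eq:D}, Lemma~\ref{lem:bounded} and the choice of $r$, $W$ stays nonzero as these edges are added one at a time.

Hence $f(t_1,\dots,t_m):=\tau_{ov}$ is holomorphic on the polydisk $B_r^m$, and $|f|\le K$ by Lemma~\ref{lem:bounded}. If only $t_i$ is nonzero, then $f=\theta^kt_i\tau_{u_iv}(G)$. Apply Cauchy's estimate on a complex line along which these $m$ linear terms have the same argument. This gives $|\theta|^k\sum_i|\tau_{u_iv}(G)|\le K/r$. Finally, $|\theta|^{-k}\le|q-1|m^\gamma$.
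\end{proof}

Applying the lemma to trees already gives the radius $\sqrt{\Delta-1}$.

\begin{corollary}\label{cor:sqrt}
Every non-real $q$ with $1<|q-1|<\sqrt{\Delta-1}$ is $\Delta$-wild.
\end{corollary}
\begin{proof}
Suppose that $q$ is tame. Apply Lemma~\ref{lem:decay} to the root and the leaves of a complete $(\Delta-1)$-ary tree of depth $j$. This gives $(\Delta-1)^j|\theta|^j\le C|\theta|^{-j}$, which fails for large $j$.
\end{proof}

\subsection{Near the negative axis}
Let $T(G;x,y)$ be the Tutte polynomial. Its coefficients are nonnegative, and $|Z(G;q)|=|q|^{k(E)}|T(G;1-q,0)|$. Write $b:=\Delta-1$. We use the following case of the main theorem of \cite{BC}. If $G_j$ are $\Delta$-regular graphs whose girth tends to infinity and $1\le x\le b$, then
\begin{equation}\label{eq:BC}
T(G_j;x,0)^{1/|V(G_j)|}\longrightarrow t_\Delta(x):=b\Big(\frac{b^2}{b^2-x}\Big)^{\Delta/2-1}.
\end{equation}

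\begin{proposition}\label{prop:left}
Suppose that $q$ is $\Delta$-tame and $x:=|q-1|<b$. Then
\[
\frac\Delta2\log\frac{|q|}{x-1}\ \ge\ \frac16\Big(1-\frac xb\Big)^3.
\]
\end{proposition}
\begin{proof}
Fix an integer $g\geq2$ and let $n$ be large in terms of $g$. Start with $n$ isolated vertices. As long as more than $n/g$ vertices are unsaturated, pick one of them, say $v$. At most $\Delta^g$ vertices are within distance $g$ of $v$. By Lemma~\ref{lem:decay}, at most $gCn^\gamma$ unsaturated vertices $u$ have $|\tau_{uv}|>1/g$. So we can join $v$ to an unsaturated vertex of neither kind. This multiplies $|W|$ by at least $1-1/g$.

The final graph $G$ has girth at least $g$ and at least $(1-1/g)\Delta n/2$ edges. It has at most $2n/g$ components, because each component contains an unsaturated vertex or a cycle. By \eqref{eq:ZW} and the nonnegativity of the coefficients of $T$,
\[
T(G;x,0)^{1/n}\ge(1-o(1))\,|q|\,|1-1/q|^{\Delta/2}\qquad(g\to\infty).
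\]

We now make $G$ regular. Let $s:=\sum_v(\Delta-\deg v)$ and take an $s$-regular graph of girth at least $g$. Place a copy of $G$ at each of its vertices, and use its edges to fill the missing degrees. The result is $\Delta$-regular and has girth at least $g$. Since $x\ge1$, deletion--contraction shows that adding edges does not decrease $T(\,\cdot\,;x,0)$. So \eqref{eq:BC} gives $x^{\Delta/2}|q|^{1-\Delta/2}\le t_\Delta(x)$. Equivalently,
\[
\Big(\frac\Delta2-1\Big)\log\frac{|q|}{x-1}\ge h(x):=\log\frac{x^{\Delta/2}(x-1)^{1-\Delta/2}}{t_\Delta(x)}.
\]
A direct calculation gives $h(b)=0$ and, for $1<x<b$,
\[
-h'(x)=\frac{(b+1)(b-x)^2}{2x(x-1)(b^2-x)}\ge\frac{(b-x)^2}{2b^3}.
\]
Integrating from $x$ to $b$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $q_0\in(2-\Delta,0)$. As $q\to q_0$, the left side in Proposition~\ref{prop:left} tends to $0$ and the right side has a positive limit. So all non-real $q$ near $q_0$ are wild, and they lie in $\ZZ_\Delta$ by Lemma~\ref{lem:wild}. Since $\ZZ_\Delta$ is closed, it contains $[2-\Delta,0]$. Proposition~\ref{prop:free} gives the converse.
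\end{proof}

\subsection{Away from the negative axis}
Let $\mathbb G_{n,d}$ be the random graph on $n$ vertices in which the numbers of edges between the pairs of vertices are independent Poisson variables of mean $d/n$. The following formula is proved in Section~\ref{sec:random}.

\begin{theorem}\label{thm:random}
Let $q\in\C\setminus\{0,1,2,\dots\}$ and $d>|q|$. Then
\[
\lim_{n\to\infty}\frac1n\log\big|\E\,Z(\mathbb G_{n,d};q)\big|=\log d-\frac{\Re(q)}{2d}.
\]
\end{theorem}

Tameness leads to a different growth rate.

\begin{proposition}\label{prop:right}
For every $\eta\in(0,1)$ there is a function $\xi(\Delta)$, tending to $0$ as $\Delta\to\infty$, with the following property. If $q$ is $\Delta$-tame, $|q-1|<\Delta-1$ and $0<d\le(1-\eta)\Delta$, then
\[
\limsup_{n\to\infty}\frac1n\log\E\,|Z(\mathbb G_{n,d};q)|\le\log|q|-\frac d2\Re\frac1q+\frac d{4|q|^2}+\xi(\Delta).
\]
\end{proposition}
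\begin{proof}
The number $m$ of edges of $\mathbb G=\mathbb G_{n,d}$ is Poisson with mean $d(n-1)/2$. Given $m$, the edges are independent uniform pairs. Reveal them one at a time and build a graph $\tilde G$ as follows. Each vertex has a current copy, and each new edge joins the current copies of its ends. When a copy reaches degree $\Delta-2$, a new isolated vertex becomes the current copy. The number of extra copies is $X=\sum_v\lfloor\deg_{\mathbb G}(v)/(\Delta-2)\rfloor$.

Joining consecutive copies of each vertex by edges of weight $1$ gives a weighted graph in $\G_\Delta$ with the same $W$ as $\mathbb G$. Since $W$ is affine in each weight, an edge of weight $1$ equals $q$ times a deleted edge plus $1-q$ times an ordinary edge. By Lemma~\ref{lem:bounded}, adding an ordinary edge multiplies $|W|$ by at most $1+K$. As $|q|+|q-1|(1+K)\le\Delta^3$, we obtain
\begin{equation}\label{eq:split}
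|W(\mathbb G)|\le\Delta^{3X}|W(\tilde G)|.
\end{equation}

Consider one step in the construction of $\tilde G$. If $W=0$, then it stays $0$ by Lemma~\ref{lem:bounded}. Otherwise $W$ is multiplied by $1-\tau_{uv}$, where $u,v$ is a uniform pair among the $n$ current copies. These are unsaturated, so $|\tau_{uv}|\le K$, and $\E|\tau_{uv}|=O(n^{\gamma-1})$ by Lemma~\ref{lem:decay}. Hence $\E[|W(\tilde G)|^2\mid m]\le(1+O(n^{\gamma-1}))^m$. Averaging over $m$ gives
\begin{equation}\label{eq:second}
\E\big[|1-1/q|^{2m}|W(\tilde G)|^2\big]\le\exp\Big(\frac{dn}2\big(|1-1/q|^2-1+o(1)\big)\Big).
\end{equation}

To bound $X$, orient each edge at random. The out-degrees are independent, and each is dominated by a Poisson variable $Y$ of mean $(1-\eta)\Delta/2$. The same holds for the in-degrees. We have $\lfloor(a+a')/l\rfloor\le\lfloor2a/l\rfloor+\lfloor2a'/l\rfloor$ for $a,a'\geq0$ and $l>0$. So Cauchy--Schwarz gives
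\[
\E\,\Delta^{6X}\le e^{2n\xi(\Delta)},\qquad\text{where }\ \xi(\Delta):=\tfrac12\log\E\,\Delta^{12\lfloor2Y/(\Delta-2)\rfloor}.
\]
By the Chernoff bound there is $c=c(\eta)>0$ such that $\mathbb P[2Y\ge j(\Delta-2)]\le e^{-cj\Delta}$ for all $j\ge1$ and all large $\Delta$. Therefore $\xi(\Delta)\to0$. The proposition now follows from \eqref{eq:ZW}, \eqref{eq:split}, \eqref{eq:second} and one more application of Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wild}}
We claim that there is $Q$ such that every non-real $q$ with $|q|\ge Q$ is $\lfloor|q|/(1-\epsilon)\rfloor$-wild. This suffices, since Corollary~\ref{cor:sqrt} covers $|q|<Q$ as soon as $\Delta>(Q+1)^2+1$.

Suppose that the claim fails. Then there are non-real $q_j\to\infty$ that are $\Delta_j$-tame, where $\Delta_j:=\lfloor|q_j|/(1-\epsilon)\rfloor$. We may assume that $q_j/|q_j|\to e^{i\psi}$. Put $x_j:=|q_j-1|$, so that
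\[
x_j=|q_j|-\cos\psi+o(1),\qquad x_j/\Delta_j\to1-\epsilon.
\]

If $\cos\psi=-1$, then $\Delta_j\log(|q_j|/(x_j-1))\to0$. Proposition~\ref{prop:left} then gives $\epsilon^3/6\le0$, a contradiction.

If $\cos\psi>-1$, choose $a>0$ so small that $e^a(1-\epsilon)<1$ and $a+\cos\psi\sinh a>0$. Apply Theorem~\ref{thm:random} and Proposition~\ref{prop:right} with $d=e^a|q_j|$. They give
\[
\log\frac d{|q_j|}-\frac{\Re(q_j)}{2d}+\frac d2\Re\frac1{q_j}\le\frac d{4|q_j|^2}+\xi(\Delta_j).
\]
The left side tends to $a+\cos\psi\sinh a>0$ and the right side tends to $0$. This is again a contradiction. \qed

\section{The expected chromatic polynomial}\label{sec:random}
Here we prove Theorem~\ref{thm:random}. Put $N:=n/d$ and $\beta:=q/d$, so that $|\beta|<1$. Define
\[
f(\lambda):=\sum_{k\ge0}\frac{(N\lambda)^k}{k!}e^{-k^2/2N}=\sqrt{\frac N{2\pi}}\int_\R\exp\Big(N\big(-\tfrac12\eta^2+\lambda e^{i\eta}\big)\Big)\,d\eta.
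\]
A coloring with class sizes $k_c$ is proper with probability $\exp(-\sum_c\binom{k_c}2/N)$. Hence
\[
\E\,Z(\mathbb G_{n,d};q)=n!\,e^{d/2}N^{-n}\,[\lambda^n]f(\lambda)^q
\]
for positive integers $q$. Both sides are polynomials in $q$, so this holds for all $q$. By Stirling's formula it suffices to show that
\begin{equation}\label{eq:goal}
\big|[\lambda^n]f(\lambda)^q\big|=\exp\big(ng_0+O(n^{1/3})\big),\qquad g_0:=1-\tfrac12\Re(\beta).
\end{equation}

The function $f$ is a rescaling of the deformed exponential $\sum_ky^{\binom k2}x^k/k!$ with $0<y<1$. By a classical theorem of Laguerre all its zeros are real and negative; see \cite{WZ}. If $\lambda_1$ is the zero closest to $0$, then $f^q$ is holomorphic on $\C\setminus(-\infty,\lambda_1]$. We apply Cauchy's formula in this slit plane, on a contour made of an outer and an inner part.

Shifting $\eta$ to $\eta+i\rho$ gives, for all $\rho,\zeta\in\C$,
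\begin{multline}\label{eq:shift}
f\big(\rho e^\rho(1+\zeta)\big)=e^{N(\rho+\rho^2/2)}\sqrt{\frac N{2\pi}}\\
\times\int_\R\exp\Big(N\big(-\tfrac12\eta^2+\rho(e^{i\eta}-1-i\eta)+\zeta\rho e^{i\eta}\big)\Big)\,d\eta.
\end{multline}
Since $|e^{i\eta}-1-i\eta|\le\eta^2/2$, we have
\begin{equation}\label{eq:dom}
\Re\big(-\tfrac12\eta^2+\rho(e^{i\eta}-1-i\eta)\big)\le-\tfrac12(1-|\rho|)\eta^2.
\end{equation}

\subsection{The outer part of the contour}
Write $f(\rho e^\rho)=e^{N(\rho+\rho^2/2)}\Psi(\rho)$ and $\delta:=1+\rho$. For $|\rho|<1$, the expression inside the real part in \eqref{eq:dom} differs from $-\delta\eta^2/2$ by at most $|\eta|^3/6$. Moreover $-\delta\eta^2/2$ also satisfies the bound in \eqref{eq:dom}. Integrating the difference of the two exponentials gives
\begin{equation}\label{eq:Psi}
|\Psi(\rho)-\delta^{-1/2}|\le N^{-1/2}(1-|\rho|)^{-2}.
\end{equation}

Fix $\kappa\in(0,1/4]$ with $10\kappa^2\le1-|\beta|$, and let
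\[
\Omega:=\{\rho\mid1-|\rho|\ge\kappa|\delta|\}.
\]
This is a convex set with $0$ in its interior. Its boundary has a corner at $-1$, with tangent directions $e^{\pm i\alpha}$, where $\cos\alpha=\kappa$. Let $S$ be a large constant, to be chosen later, and put $\Omega_N:=\{\rho\in\Omega\mid|\delta|\ge SN^{-1/3}\}$.

By \eqref{eq:Psi}, on $\Omega_N$ we have $|\delta^{1/2}\Psi-1|\le\kappa^{-2}S^{-3/2}\le1/2$. In particular $f(\rho e^\rho)\ne0$ there. For $|\rho|<1$ the number $\rho e^\rho$ is real only if $\rho$ is real. So the image of $\Omega_N$ lies in the slit plane, and on it $\log f=N(\rho+\rho^2/2)+O(\log N)$. Thus, for $\rho\in\Omega_N\setminus\{0\}$ and $\lambda=\rho e^\rho$,
\[
|f(\lambda)^q\lambda^{-n}|=e^{ng(\rho)+O(\log N)},\qquad g(\rho):=\Re\big(\beta(\rho+\tfrac12\rho^2)-\rho\big)-\log|\rho|.
\]
Using $2\Re(\delta)=|\delta|^2+1-|\rho|^2$, we find
\begin{equation}\label{eq:g}
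g(\rho)-g_0=\tfrac12\Re(\beta\delta^2)-\tfrac12|\delta|^2+\Big(-\log|\rho|-\tfrac12(1-|\rho|^2)\Big).
\end{equation}
For $1/2\le|\rho|\le1$ the last bracket lies between $0$ and $\frac52(1-|\rho|)^2$. Hence $g-g_0\le-\frac14(1-|\beta|)|\delta|^2$ on $\partial\Omega$.

The outer part of the contour is the image of $\partial\Omega\cap\Omega_N$. Its contribution to $\oint f^q\lambda^{-n-1}d\lambda$ has modulus at most
\begin{equation}\label{eq:outer}
\exp\Big(ng_0-\tfrac14d(1-|\beta|)S^2N^{1/3}+O(\log N)\Big).
\end{equation}

\subsection{The inner part of the contour}
Put $\rho_0:=-1+N^{-1/3}$ and use the coordinate $X$ given by $\lambda=\rho_0e^{\rho_0}(1+N^{-2/3}X)$. Define
\[
A_N(X):=N^{-1/6}\exp\big(-N(\rho_0+\tfrac12\rho_0^2)-\rho_0N^{1/3}X\big)f(\lambda).
\]
Substitute $\rho=\rho_0$, $\zeta=N^{-2/3}X$ and $\eta=N^{-1/3}u$ in \eqref{eq:shift}. By \eqref{eq:dom}, the resulting integrand for $A_N$ is bounded by $e^{-u^2/2+|X||u|}$. So, locally uniformly in $X\in\C$,
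\[
A_N(X)\to A(X):=\frac1{\sqrt{2\pi}}\int_\R e^{iu^3/6-u^2/2-iXu}\,du=c\,e^{-X}\mathrm{Ai}\big(2^{1/3}(\tfrac12-X)\big)
\]
for a constant $c>0$. The zeros of $A$ are real and simple; let $X_*$ be the smallest. By Hurwitz's theorem $A_N$ has a simple zero $X_N\to X_*$, and no other zero in $[-S^2,X_N]$. We also know that $f$ has no zero on the image of $\Omega_N$. Therefore $X_N$ corresponds to $\lambda_1$.

We have $\rho e^\rho=-e^{-1}(1-\delta^2/2+O(\delta^3))$. So the endpoints of the outer part converge, in the coordinate $X$, to the non-real points
\[
X_\pm:=\tfrac12-\tfrac12S^2e^{\pm2i\alpha}.
\]
Since $\Re(-e^{\pm2i\alpha})=1-2\kappa^2>|\beta|$, for large $S$ we have
\begin{equation}\label{eq:descent}
\Re\big((d+q)(X_\pm-X_*)\big)>0.
\end{equation}
The inner part runs from each endpoint straight towards $X_N$, up to the circle $|X-X_N|=N^{-1/3}$. It joins these two segments by the arc of that circle that avoids the slit. The whole contour lies in the slit plane and winds once around $\lambda=0$.

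The functions $H_N(X):=A_N(X)/(X_N-X)$ converge uniformly to a zero-free function $H$ on a neighborhood of the segments $[X_*,X_\pm]$. Put $X=X_N+N^{-1/3}w$. Then, uniformly on the inner part,
\[
f(\lambda)^q\lambda^{-n-1}\,d\lambda=C_N\,H_N(X)^q(-w)^qe^{-(d+q+o(1))w}\,dw,
\]
where $C_N$ does not depend on $w$ and
\[
\log|C_N|=ng(\rho_0)-\big(\Re(d+q)X_*+o(1)\big)N^{1/3}.
\]
By \eqref{eq:g}, $\big|\log|C_N|-ng_0\big|\le C_1N^{1/3}$ for large $N$, with $C_1$ independent of $S$.

By \eqref{eq:descent} we may use dominated convergence. Hankel's formula then shows that the inner part contributes
\[
C_N\Big(\pm2\pi i\,H(X_*)^q\,\frac{(d+q)^{-q-1}}{\Gamma(-q)}+o(1)\Big).
\]
The constant in brackets is nonzero because $q\notin\{0,1,2,\dots\}$. Now choose $S$ so large that also $\frac14d(1-|\beta|)S^2>C_1$. Then \eqref{eq:outer} is negligible and \eqref{eq:goal} follows. \qed

\section{Zeros in the disk $B_1(1)$}\label{sec:unit}
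\begin{proposition}\label{prop:unit}
There is an integer $\Delta_1$ such that $B_1(1)\subseteq\ZZ_{\Delta_1}$.
\end{proposition}

A \emph{cell} is a two-terminal graph with three further, mutually adjacent vertices, called \emph{hubs}, each of which is adjacent to both terminals. Put $p:=q-3$. For a large integer $q$, properly color the hubs and give the terminals colors not used on the hubs. Let $N_=$ and $N_{\ne}$ count the proper extensions when the terminal colors are equal and distinct, respectively. Define the rational functions
\[
y:=\frac{N_=}{N_{\ne}}=(p-1)R,\qquad t:=\frac{y-1}{y+p-1}.
\]
The cell $K_5$ has $t=\vartheta:=1/(1-p)$.

Cells are composed in series or in parallel by also identifying their hubs and discarding duplicate edges. The terminals then range over $p$ colors. So $y$ is multiplicative under parallel composition, and $t$ is multiplicative under series composition.

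We need one more operation. Add a new vertex adjacent to both terminals and to two of the hubs, and let it take over the role of the third hub. The retired hub has $p$ possible colors if the terminals agree, and $p-1$ otherwise. So $y$ is multiplied by $p/(p-1)$. To \emph{refresh} a cell, replace all three hubs in this way, one after another, and then put a copy of $K_5$ in series on each side. In a refreshed cell, as in $K_5$, the terminals have degree $4$ and the hubs have degree at most $8$. Refreshing a cell with $y=e^\ell$ produces a cell with
\[
t=L(q,\ell):=\vartheta^2\,\frac{\mu e^\ell-1}{\mu e^\ell+p-1},\qquad\mu:=\Big(\frac p{p-1}\Big)^3.
\]

\begin{proof}[Proof of Proposition~\ref{prop:unit}]
For $q\in B_1(1)$ we have $1\le|p|\le3$, $2\le|p-1|\le4$ and $0<|\mu|<1$. It follows that $0<|L(q,0)|<1/2$ and $\partial_\ell L(q,0)\ne0$. By compactness there are positive constants $\eta,c,C$ and $a\le1/4$ such that
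\[
a\le|L|\le\tfrac12,\qquad|\partial_\ell L/L|\ge c,\qquad|\partial_qL/L|\le C
\]
whenever $q\in B_1(1)$ and $|\ell|\le2\eta$. Let $s$ be a large integer, depending only on these constants.

Fix $q_0\in B_1(1)$. Call a cell \emph{good} if it is $K_5$ or a refreshed cell, and at $q_0$ it satisfies $a\le|t|\le1/2$ and $|t'/t|\ge1/4$. The cell $K_5$ is good.

Given a good cell, put $z:=t^s$, and let $M:=\lceil\eta/|pz|\rceil$, evaluated at $q_0$. Then $M\le\lceil\eta a^{-s}\rceil$. Put $s$ copies of the cell in series, put $M$ copies of the result in parallel, and refresh. The new cell has $\tilde t=L(q,\ell)$, where near $q_0$
\[
\ell=M\log\frac{1+(p-1)z}{1-z},\qquad\ell'=\frac{Mpz}{1+(p-1)z}\Big(\frac1p+\frac s{1-z}\cdot\frac{t'}t\Big).
\]
At $q_0$ we have $|z|\le2^{-s}$ and $\eta\le|Mpz|\le\eta+3\cdot2^{-s}$. So, for $s$ large enough, $|\ell|\le2\eta$ and
\[
|\tilde t'/\tilde t|\ge\frac{c\eta}2\Big(\frac s2|t'/t|-1\Big)-C\ge2|t'/t|.
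\]
In particular the new cell is good. Its maximum degree is at most the larger of the old maximum degree and $\Delta_1:=20s\lceil\eta a^{-s}\rceil$, and $\Delta_1$ does not depend on $q_0$.

Iterating, we obtain cells in $\G_{\Delta_1}$ with nonadjacent terminals of degree $4$, whose functions $t_j$ satisfy $|t_j(q_0)|\le1/2$ and $|t_j'(q_0)|\to\infty$. The $t_j$ are therefore not normal on any neighborhood of $q_0$. Neither are the ratios $R$, which differ from them by a M\"obius transformation depending holomorphically on $q$. Lemma~\ref{lem:montel} gives $q_0\in\ZZ_{\Delta_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta$ be large. By Theorem~\ref{thm:wild} and Lemma~\ref{lem:wild}, $\ZZ_\Delta$ contains every non-real $q$ with $|q-1|>1$ and $|q|\le(1-\epsilon)\Delta$. By Proposition~\ref{prop:unit} it contains $B_1(1)$. Since $\ZZ_\Delta$ is closed, the theorem follows.
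\end{proof}

\section{Hardness of approximation}\label{sec:hard}
Theorem~\ref{thm:hard} follows from Theorem~\ref{thm:wild} and the next proposition.

\begin{proposition}
If $q$ is algebraic and $\Delta$-wild, then approximating $|Z(G;q)|$ for $G\in\G_\Delta$ is \#P-hard.
\end{proposition}
\begin{proof}
We reduce from the same problem without a degree bound, which is \#P-hard by the result of \cite{BHR2} quoted in the introduction. Let $G$ have $m$ edges and no isolated vertices, and suppose that $Z(G;q)\ne0$.

Replace each vertex by a path with one vertex for each incident edge, and give the $X\le2m$ path edges weight $t$. The resulting graph $G(t)$ has maximum degree at most $3$, and $W(G(1))=W(G)$. There is a constant $C=C(q)$ such that
\[
|W(G(t))-W(G)|\le C^m|t-1|\quad\text{for }|t-1|\le1,\qquad|W(G)|\ge C^{-m}.
\]
The first bound follows from the definition of $W$. The second is Liouville's inequality, applied to the nonzero value at $q$ of an integer polynomial of degree at most $2m$ and height at most $2^m$.

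Since $q$ is wild and $\T$ is closed under products, there is a fixed $t_*\in\T$ with $1/t_*\in B_r$. Use Lemma~\ref{lem:disk} to approximate $1/t_*$, and compose the result in series with a gadget for $t_*$. In polynomial time this yields a gadget $H$ with $|\tau(H)-1|\le C^{-2m}/100$, together with $W(H)$.

Substituting $H$ for each path edge gives a graph $G'\in\G_\Delta$ with $W(G')=W(H)^XW(G(\tau(H)))$. Here $W(G(\tau(H)))$ is within relative error $1/100$ of $W(G)$. Applying the oracle to two disjoint copies of $G'$ gives $|Z(G';q)|$ within a factor $e^{1/8}$. By \eqref{eq:ZW} we then recover $|Z(G;q)|$ within a factor $e^{1/4}$.
\end{proof}

\section{Concluding remarks, questions and conjectures}\label{sec:questions}
The error term in Theorem~\ref{thm:main} enters through the use of $\mathbb G_{n,d}$, which is not regular. Theorem~\ref{thm:negative} and the circle found in \cite{RS} both suggest that it can be removed.

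\begin{conjecture}
For every $\Delta\ge3$, the set $\ZZ_\Delta$ contains the annulus $1\le|q-1|\le\Delta-1$.
\end{conjecture}

The outer circle passes through $2-\Delta$, where Theorem~\ref{thm:negative} shows that it cannot be enlarged. It also passes through $\Delta$, where it touches the boundary of Sokal's half plane. Theorem~\ref{thm:main} shows that no half plane $\Re(q)>c\Delta$ with $c<1$ is free of zeros for large $\Delta$, even away from the real axis. Our methods say nothing about $\Re(q)>\Delta$.

We made no attempt to optimize the degree $\Delta_1$ in Proposition~\ref{prop:unit}.

\begin{question}
Are the chromatic zeros of graphs of maximum degree $3$ dense in $B_1(1)$?
\end{question}

Finally, the cells of Section~\ref{sec:unit} are not planar, and it remains open whether the zeros of planar graphs are dense in $B_1(1)$. In \cite{BHR} it is asked whether these zeros avoid a punctured open set containing $(0,32/27)$. They do not, because the wheel with $n+1$ spokes has a zero at $2-e^{2\pi i/n}$, and these points tend to $1$. The question should therefore be posed for the two subintervals separately.

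\begin{question}
Do the chromatic zeros of planar graphs avoid an open set containing $(0,1)\cup(1,32/27)$?
\end{question}

\end{document}
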